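\documentclass{amsart}
\usepackage{latexsym, amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Kod}{Kod}
\DeclareMathOperator{\osc}{osc}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\title{The Yamabe invariant of K\"ahler orbifold surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sign of the Yamabe invariant of every compact K\"ahler orbifold
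of complex dimension two, and its value whenever it is non-positive.
The invariant is positive exactly when the Kodaira dimension is $-\infty$.
Otherwise it equals $-4\sqrt2\,\pi$ times the square root of the canonical volume.
No restriction is placed on the singularities, and no minimality is assumed.
As a consequence, we obtain a necessary and sufficient condition for equality
in Akutagawa's inequality between such an orbifold and its resolution.
\end{abstract}

\maketitle

\section{\bf Introduction and Main Results}

The {\it Yamabe constant} of a conformal class $[g]$ on a compact $n$-manifold $M$, $n\geq3$,
and the {\it Yamabe invariant} of $M$, due to O.~Kobayashi \cite{Kob} and Schoen \cite{Sc}, are
$$
Y(M,[g]) := \inf_{\tilde g\in[g]}\frac{\int_M R_{\tilde g}\,d\mu_{\tilde g}}{{\rm Vol}_{\tilde g}(M)^{(n-2)/n}},
\qquad Y(M) := \sup_{[g]}Y(M,[g]),
$$
where $R$ denotes the scalar curvature.
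If $M$ is a compact orbifold and all metrics are required to be smooth in the uniformizing charts,
the same formulas define $Y(M,[g]_{orb})$ and the {\it orbifold Yamabe invariant} $Y^{orb}(M)$
of Akutagawa and Botvinnik \cite{AkBo}.

For a smooth compact K\"ahler surface $N$, LeBrun \cite{Le-1, Le-2} proved that $Y(N)>0$
exactly when the Kodaira dimension is $-\infty$, and that otherwise
$Y(N)=-4\sqrt2\,\pi\,(K_{N_{min}}^2)^{1/2}$, where $N_{min}$ is the minimal model.
Much less has been known for orbifolds.
Suppose that a manifold $N$ is the generalized connected sum of two orbifolds $M_1$, $M_2$
along their isolated singular points, with $Y(N)\leq0$ and $Y^{orb}(M_2)>0$.
Akutagawa \cite[Theorem~A]{Ak} proved that
\begin{equation}\label{Aku}
Y^{orb}(M_1)\leq Y(N),
\end{equation}
with equality if $M_1$ has a metric of constant scalar curvature
whose normalized total scalar curvature is $Y(N)$.
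From this he computed the invariant of the canonical model of a smooth surface of general type
\cite[Theorem~B]{Ak}. These are the orbifolds with A-D-E singularities and ample canonical class.
\c{S}uvaina \cite{Su} allowed in addition singularities of type $\frac1{n^2}(1,nm-1)$,
assuming that the canonical class becomes ample after $(-2)$-curves are contracted.
LeBrun \cite{Le-3} obtained Seiberg--Witten curvature estimates for symplectic orbifolds
singular along a smooth surface, and for their blow-ups at regular points.
Computations of other kinds can be found in \cite{Sung, Vi}.

Our first result covers all K\"ahler orbifold surfaces.
The structure groups are arbitrary finite subgroups of $U(2)$, so the singular set may contain curves.
We write $K_X$ for the orbifold canonical bundle, $\Kod(X)$ for its Iitaka dimension, and
$$
\vol(K_X):=\limsup_{k\to\infty}\,2k^{-2}\dim H^0(X,kK_X).
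$$

\begin{thmA}
Let $X$ be a compact K\"ahler orbifold of complex dimension two.

(1) If $\Kod(X)=-\infty$, then $X$ has an orbifold K\"ahler metric of positive scalar curvature.
In particular, $Y^{orb}(X)>0$.

(2) If $\Kod(X)\geq0$, then
$$
Y^{orb}(X)=-4\sqrt2\,\pi\sqrt{\vol(K_X)}.
$$
Thus the invariant is zero if $\Kod(X)=0$ or $1$, and negative if $\Kod(X)=2$.
\end{thmA}

We do not compute the positive values in (1), and we do not treat non-K\"ahler orbifolds.
Our second result measures the defect in \eqref{Aku} for resolutions.
It replaces Akutagawa's sufficient condition for equality by a necessary and sufficient one.

\begin{thmB}
Let $X$ be as in Theorem~A, with isolated singularities,
and let $N$ be any resolution of $X$. If $Y(N)\leq0$, then $Y^{orb}(X)\leq Y(N)$ and
$$
Y^{orb}(X)^2-Y(N)^2=32\pi^2\big(\vol(K_X)-\vol(K_N)\big).
$$
The equality $Y^{orb}(X)=Y(N)$ holds if and only if either $\Kod(X)\leq1$,
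or $\Kod(X)=2$ and the canonical model of $X$ has at worst A-D-E singularities.
\end{thmB}

The defect can be arbitrarily large, even under the hypotheses of \eqref{Aku}; see Proposition~\ref{ell}.

The difficulty in Theorem~A lies in the non-minimal case.
A smooth surface is a connected sum of its minimal model with copies of $\overline{\mathbb{C}P^2}$,
and both halves of LeBrun's proof rely on this.
On an orbifold, a curve contracted by the minimal model program may pass through the singular set
in a complicated way, and the contraction changes the structure groups.
We have no explicit model metric to glue in,
and no reflection in the exceptional class with which to produce monopole classes.
We replace the gluing by a general lifting theorem for lower bounds of the scalar curvature
(Theorem~\ref{lift}), and the reflections by a rounding construction for divisors (Proposition~\ref{div}).

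Section~2 collects the background and treats the end products of the minimal model program.
In Section~3 we prove the lifting theorem, which gives Theorem~A(1) and the estimate from below in (2).
The estimate from above is proved in Section~4.
Section~5 contains the proof of Theorem~B and some examples.

\section{\bf K\"ahler orbifolds and their minimal models}

\begin{defi}
An {\it orbifold surface} $X$ is a compact connected complex orbifold
locally modeled on $\mathbb B/\Gamma$, where $\mathbb B\subset\mathbb C^2$ is a ball and $\Gamma<U(2)$ is finite.
Functions, forms and metrics are called {\it smooth} if they are smooth in these charts.
We say that $X$ is {\it K\"ahler} if it has a smooth K\"ahler form.
\end{defi}

Let $|X|$ be the underlying normal surface, and let $m_C$ be the order of the structure group
at a general point of an irreducible curve $C$.
Put $\Delta:=\sum_C(1-1/m_C)C$.
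The pair $(|X|,\Delta)$ is Kawamata log terminal (klt), it determines $X$, and $K_X=K_{|X|}+\Delta$.

The following facts are proved as for manifolds; for the existence statement see also \cite{Ak, ACM}.
We write $R^-:=\max\{-R,0\}$.

\begin{prop}\label{yam}
Let $(M,g)$ be a compact Riemannian $4$-orbifold.
Then $Y(M,[g]_{orb})\geq-\|R_g^-\|_{L^2}$.
The constant $Y(M,[g]_{orb})$ is positive if and only if $[g]_{orb}$ contains a metric of positive scalar curvature.
If it is non-positive, it equals $-\|R^-_{\check g}\|_{L^2}$
for a metric $\check g\in[g]_{orb}$ of constant scalar curvature.
\end{prop}

We use the conventions $dd^c=\sqrt{-1}\,\partial\bar\partial$ and
$du\wedge d^cu=\sqrt{-1}\,\partial u\wedge\bar\partial u$.
For a volume form $\Omega$, the form $\Ric(\Omega):=-dd^c\log\Omega$ represents $-2\pi K_X$.
For a K\"ahler form $\omega$, put $\Ric(\omega):=\Ric(\omega^2)$ and
$S(\omega):=2\Ric(\omega)\wedge\omega/\omega^2$.
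The associated Riemannian metric has $R=2S(\omega)$ and $d\mu=\omega^2/2$.
Semi-positive $(1,1)$-forms satisfy the pointwise inequality
\begin{equation}\label{AG}
\omega_1\wedge\omega_2\geq\sqrt{\omega_1^2\cdot\omega_2^2}.
\end{equation}
A {\it $\sigma$-potential} is a smooth function $u$ with $\sigma_u:=\sigma+dd^cu>0$.

\begin{thm}\label{MA}
Fix a K\"ahler form $\alpha$ and a volume form $\Omega$ on $X$, and let $\sigma$ be a K\"ahler form.

{\rm (1) (\cite{Yau})} Let $G(x,s)>0$ be smooth on $X\times\mathbb R$ with $\partial_sG\geq0$.
If $\int G(x,\phi)\Omega=\int\sigma^2$ for some smooth function $\phi$,
then there is a $\sigma$-potential $u$ with $\sigma_u^2=G(x,u)\Omega$.

{\rm (2) (\cite{Kol, EGZ, DP, GPT})} If $\sigma\leq C\alpha$, $\int\sigma^2\geq1/C$,
and $u$ is a $\sigma$-potential with $\|\sigma_u^2/\Omega\|_{L^2(\Omega)}\leq C$,
then $\osc u$ is bounded in terms of $C,\alpha,\Omega$ only.
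\end{thm}

The cited papers deal with manifolds. The proofs in \cite{Yau} and \cite{GPT} rest on
the maximum principle, integration by parts, elliptic estimates and
the local exponential integrability of plurisubharmonic functions,
and so apply to orbifolds without change.

The surface $|X|$ underlying a K\"ahler orbifold is $\mathbb Q$-factorial and lies in Fujiki's class $\mathcal C$.
By \cite[Theorem~1.1]{Fu}, the pair $(|X|,\Delta)$ is transformed by finitely many
{\it extremal contractions} into a pair of one of two types.
Either its log canonical divisor is semi-ample (a {\it minimal model}),
or it has a morphism onto a projective curve or a point
for which the negative of that divisor is relatively ample (a {\it Mori fibre space}).
An extremal contraction is a projective bimeromorphic morphism $\pi:(|X|,\Delta)\to(|X'|,\pi_*\Delta)$
which contracts one irreducible curve $E$, with $K_X\cdot E<0$, to a point $p$.
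Since $E^2<0$,
\begin{equation}\label{disc}
K_X=\pi^*K_{X'}+aE,\qquad a>0,
\end{equation}
where $K_{X'}:=K_{|X'|}+\pi_*\Delta$.
Hence $\Kod$ and $\vol$ are unchanged by $\pi$.
The program therefore ends with a Mori fibre space if $\Kod(X)=-\infty$.
Otherwise it ends with a minimal model $X_{min}$, and $\vol(K_X)=K_{X_{min}}^2$.
It is well known that the program stays in our category, and we recall why.

\begin{lem}\label{cat}
The pair $(|X'|,\pi_*\Delta)$ comes from a K\"ahler orbifold surface $X'$.
\end{lem}

\begin{proof}
The pair is klt by \eqref{disc}, and its coefficients have the form $1-1/m$.
So the index one cover of $K_{X'}$ at $p$ has no boundary and is Gorenstein and klt
(see \cite[Chapter~2]{Kollar}); that is, it is smooth or an A-D-E singularity.
Composing with the uniformization of the latter, we get a finite map from a germ $(\mathbb C^2,0)$
which is the universal orbifold covering of a punctured neighborhood of $p$.
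It is therefore a Galois covering, and gives a chart at $p$.

In this chart a K\"ahler form of $X$ extends over the origin as a closed positive current,
with an invariant potential $\phi$.
After adding a small multiple of a cut-off of $\log|z|$, we may assume that $\phi\to-\infty$ at the origin.
The regularized maximum of $\phi$ and $|z|^2-C$, with $C$ large,
then defines a K\"ahler form on $X'$ (cf.~\cite{Mi}).
\end{proof}

\begin{prop}\label{end}
{\rm (1)} A Mori fibre space $X$ has a K\"ahler form with $S>0$.

{\rm (2)} A minimal model $X$ has K\"ahler forms $\omega$ with $S(\omega)>-2$
and $\int\omega^2$ arbitrarily close to $4\pi^2K_X^2$.
\end{prop}

\begin{proof}
(1) The sum of $-K_X$ and the pull-back of a sufficiently positive divisor on the base is ample.
Hence there are a volume form $\Omega$ and a closed form $\beta\geq0$, pulled back from the base,
such that $\alpha:=\Ric(\Omega)+\beta$ is K\"ahler.
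For $\sigma:=\beta+\delta\alpha$, solve $\sigma_u^2=e^u\Omega$.
Then $\Ric(\sigma_u)=(1+\delta)\alpha-\sigma_u$.
As $\beta^2=0$, the maximum principle gives $e^u\leq\sup(\sigma^2/\Omega)\leq C\delta$.
By \eqref{AG}, $S(\sigma_u)\geq2(\alpha^2/\sigma_u^2)^{1/2}-2$, which is positive for small $\delta>0$.

(2) Choose $\Omega$ with $\Ric(\Omega)\leq0$ and any K\"ahler form $\alpha$.
For $\sigma:=\delta\alpha-\Ric(\Omega)$, the solution of $\sigma_u^2=e^u\Omega$ satisfies
$\Ric(\sigma_u)=\delta\alpha-\sigma_u$. Let $\delta\to0$.
\end{proof}

\section{\bf Scalar curvature and extremal contractions}

The aim of this section is the following.

\begin{thm}\label{lift}
Let $\pi:X\to X'$ be an extremal contraction of K\"ahler orbifold surfaces.
Let $\kappa\in\mathbb R$, and let $\omega'$ be a K\"ahler form on $X'$ with $S(\omega')>\kappa$.
Then $X$ has K\"ahler forms $\omega$ with $S(\omega)>\kappa$
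and $\int_X\omega^2$ arbitrarily close to $\int_{X'}\omega'^2$.
\end{thm}

For blow-ups of manifolds, such results were proved by gluing in \cite{Br, MY, ShW}.
Boucksom, Jonsson and Trusiani \cite{BJT} showed that relative positivity of $-K_X$
allows coercivity of the Mabuchi energy to be lifted to a resolution,
and Sha \cite{Sha} characterized positive scalar curvature variationally.
Our proof is in the spirit of the last two papers, but it uses only second order equations.

The starting point is that, by \eqref{AG}, $S(\omega)>\kappa$ holds as soon as
\begin{equation}\label{goal}
\omega+t\Ric(\omega)>0\quad\text{and}\quad\big(\omega+t\Ric(\omega)\big)^2>(1+\kappa t/2)^2\,\omega^2
\end{equation}
for some small $t>0$.
We reach \eqref{goal} by decreasing a finite difference version of the Mabuchi energy,
regarded as a functional on measures as in \cite{Be}.
The form $\omega+t\Ric(\omega)$ and monotone schemes of this type come from the Ricci iteration \cite{Ru, Zh}.
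The use of auxiliary Monge--Amp\`ere equations as barriers comes from \cite{CC, GPT}.

\medskip\noindent
\underline{Step 1. The background data.}
Fix a K\"ahler form $\alpha$ on $X$.
Since $-K_X$ is $\pi$-ample, a multiple of it is generated by sections near $E$.
So there is a volume form $\Omega$ on $X$ such that $\theta:=\Ric(\Omega)$ is semi-positive near $E$.
On $X-E=X'-\{p\}$, put
$$
\rho:=\Ric(\omega'),\qquad S':=S(\omega'),\qquad\nu:=\omega'^2=e^\psi\Omega.
$$
Near $E$, the function $\psi$ is the sum of a smooth function on $X'$ and $k^{-1}\log|s|^2$,
where $s$ is the section of $kK_X$ induced by a local generator of $kK_{X'}$.
By \eqref{disc}, $s$ vanishes along $E$.
Thus $\psi$ is integrable, and $e^\psi$ is continuous on $X$ and vanishes on $E$.
We rescale $\Omega$ so that $\psi\leq0$.
The local potentials of $\omega'$ and $\rho$ are differences of continuous plurisubharmonic functions on $X$.
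Hence these forms define closed currents on $X$ with no mass on $E$, and
\begin{equation}\label{PL}
dd^c\psi=\theta-\rho+T,
\end{equation}
where $T$ is a closed positive current supported on $E$.

Let $r$ be an invariant potential of $\omega'$ in the chart at $p$, comparable to $|z|^2$.
Let $\zeta$ be a smooth convex function with $\zeta(s)=2$ for $s\leq1$ and $\zeta(s)=s$ for $s\geq3$.
For integers $j\geq j_0\gg1$, put $\varphi_j:=j^{-1}\zeta(jr)-r$, extended by zero, and
$\omega_j:=\omega'+dd^c\varphi_j$.
Then $\varphi_j\to0$ uniformly and $0\leq\omega_j\leq C\omega'$.
The form $\omega_j$ equals $\omega'$ outside $\{r\leq3/j\}$.
It vanishes near $E$, so it is smooth on $X$.

Choose $C_0>0$ with $\pm\theta\leq C_0\alpha$.
Choose $\eps=\eps_j\searrow0$ so fast that $\eps\,\omega_j\wedge\alpha/\Omega\to0$ uniformly, and set
$$
t:=\eps^3,\quad\tau:=C_0\eps^2,\quad c:=(1+\kappa t/2)^2,\quad
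\sigma:=\omega_j+\eps\alpha,\quad\hat\sigma:=\sigma-t\theta.
$$
We suppress the index $j$ and always take it large.
Unless we say otherwise, limits and the symbols $o(\cdot)$, $O(\cdot)$ refer to $j\to\infty$,
and constants are independent of $j$.
We have $\pm t\theta\leq\tau\sigma$ and $\tau^2=o(t)$.
The forms $\sigma$ and $\hat\sigma$ are K\"ahler,
and both $\sigma^2/\Omega$ and $\hat\sigma^2/\Omega$ converge uniformly to $e^\psi$.
Because $\theta\geq0$ near $E$, there is a constant $A>0$ with
\begin{equation}\label{A}
\theta+A\sigma\geq0,\qquad\pm\rho\leq A\omega'.
\end{equation}
Put $B:=A+|\kappa|$, and fix a constant $\Lambda\geq2B$ with
\begin{equation}\label{Lambda}
\Lambda\min(S'-\kappa)\geq6B^2+3.
\end{equation}

By \eqref{PL}, $2\int\theta\wedge\omega_j=2\int\rho\wedge\omega_j=\int S'\nu$.
Hence $t^{-1}\int(c^{-1}\sigma^2-\hat\sigma^2)\to\int(S'-\kappa)\nu$.
We can therefore choose smooth positive volume forms $\xi=\xi_j$ on $X$ with
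\begin{equation}\label{xi}
\xi/\Omega\to(S'-\kappa)e^\psi\ \text{ uniformly},\qquad\int\sigma^2=c\int(\hat\sigma^2+t\xi).
\end{equation}

\begin{lem}\label{stab}
For each $j$, let $w=w_j$ be a $\sigma$-potential with $\sigma_w^2=g\,\Omega$.
If $g=g_j$ is uniformly bounded and $g\to e^\psi$ in $L^1(\Omega)$, then $\osc w\to0$.
The same holds with $\hat\sigma$ in place of $\sigma$.
\end{lem}

\begin{proof}
The two cases are proved in the same way.
The function $w+\varphi_j-\varphi_{j_0}$ is a potential for $\omega_{j_0}+\eps\alpha\leq C\alpha$.
So Theorem~\ref{MA}(2) bounds the oscillation of $w$, and that of any $\sigma$-potential
whose density is bounded in $L^2$, uniformly in $j$. It follows that
$$
\int dw\wedge d^cw\wedge\sigma\leq\int w(\sigma^2-\sigma_w^2)\to0.
$$
By the Poincar\'e inequality on relatively compact domains in the regular part of $X-E$,
we may add constants so that $w\to0$ in $L^1$.
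Hartogs' lemma, applied to $w+\varphi_j-\varphi_{j_0}$ and its continuous limit $-\varphi_{j_0}$,
gives $\sup w\leq o(1)$.

Fix $\delta\in(0,1)$. The measure of $\{w\leq-\delta/2\}$ tends to zero.
So for large $j$ there is a $\sigma$-potential $w'$, with $\sup w'=0$,
whose density exceeds $\delta^{-2}g$ on $\{w\leq-\delta\}$ and is bounded in $L^2$ independently of $j$ and $\delta$.
Then $w'\geq-C$.
At a minimum point of $w-\delta w'$ we have $\sigma_w\geq\delta\sigma_{w'}$, so $w>-\delta$ there.
Hence $w\geq-(1+C)\delta$ on $X$.
\end{proof}

\noindent
\underline{Step 2. A functional on densities.}
The Monge--Amp\`ere energy
$\cE_\sigma(u):=\frac13\int u\,(\sigma^2+\sigma\wedge\sigma_u+\sigma_u^2)$ is concave on $\sigma$-potentials:
\begin{equation}\label{conc}
\cE_\sigma(u)\leq\cE_\sigma(v)+\int(u-v)\,\sigma_v^2.
\end{equation}
Fix a smooth function $\Theta$ on $(0,4)$ such that $\Theta(s)=s\log s-s$ for $s\leq3$,
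$\Theta''(s)\geq1/s$ everywhere, and $\Theta'(s)\to\infty$ as $s\to4$.
Its derivative has an inverse $\gamma:\mathbb R\to(0,4)$, with $0<\gamma'\leq4$ and
$\gamma(s)=e^s$ for $s\leq\log3$.

Let $\cP$ be the convex set of smooth functions $f:X\to(0,4)$ with $\int f\Omega=\int\hat\sigma^2$.
For $f\in\cP$, define
\begin{align*}
\cA(f)&:=\sup_v\Big\{\cE_{\hat\sigma}(v)-\int vf\Omega\Big\},\\
\cB(f)&:=\sup_u\Big\{c^{-1}\cE_\sigma(u)-\int uf\Omega-\frac t\Lambda\int(e^{\Lambda u}-1)\xi\Big\},\\
\cF(f)&:=\int\Theta(f)\Omega+t^{-1}\big(\cA(f)-\cB(f)\big),
\end{align*}
where $v$ runs over $\hat\sigma$-potentials and $u$ over $\sigma$-potentials.
By \eqref{conc}, the first supremum is attained at a solution of $\hat\sigma_v^2=f\Omega$,
and the second at the solution $u=u_f$ of
\begin{equation}\label{uf}
\sigma_u^2=c\,(f\Omega+te^{\Lambda u}\xi).
\end{equation}
This solution exists by \eqref{xi} and Theorem~\ref{MA}(1).
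It is unique by the maximum principle,
and it depends continuously on $f\in C^\infty$ by the implicit function theorem.

Put $f_0\Omega:=c^{-1}\sigma^2-t\xi$.
Since $\sigma^2\geq\eps^2\alpha^2$ and $t=\eps^3$, we have $f_0>0$.
Moreover, $f_0\to e^\psi$ uniformly. So $f_0\in\cP$, $u_{f_0}=0$ and $\cB(f_0)=0$.
If $\hat\sigma_v^2=f_0\Omega$, then \eqref{conc} and Lemma~\ref{stab} give
$$
0\leq\cA(f_0)\leq\int v\,(\hat\sigma^2-f_0\Omega)\leq Ct\osc v=o(t).
$$
Therefore
\begin{equation}\label{init}
\cF(f_0)=m_0+o(1),\qquad m_0:=\int(\psi-1)\nu.
\end{equation}

For $f\in\cP$, Theorem~\ref{MA}(1) provides a $\hat\sigma$-potential $v^+$ and a density $f^+\in\cP$ with
\begin{equation}\label{plus}
\hat\sigma_{v^+}^2=f^+\Omega,\qquad f^+=\gamma\big((v^+-u_f)/t\big).
\end{equation}

\begin{lem}\label{desc}
For $0\leq s\leq1$, we have
$\cF((1-s)f+sf^+)\leq\cF(f)-\frac s8\int(f-f^+)^2\Omega$.
\end{lem}

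\begin{proof}
The functional $\mathcal G(g):=\int\Theta(g)\Omega+t^{-1}(\cA(g)+\int u_f\,g\,\Omega)$ is convex on $\cP$.
Using $u_f$ as a competitor for $\cB(g)$, we get $\cF(g)-\cF(f)\leq\mathcal G(g)-\mathcal G(f)$.
Using $v^+$ as a competitor for $\cA(f)$, and $t\Theta'(f^+)=v^+-u_f$, we get
$$
\mathcal G(f)-\mathcal G(f^+)\geq\int\big(\Theta(f)-\Theta(f^+)-\Theta'(f^+)(f-f^+)\big)\Omega
\geq\frac18\int(f-f^+)^2\Omega.
$$
The lemma follows from the convexity of $\mathcal G$.
\end{proof}

\noindent
\underline{Step 3. A lower bound for $\cF$.}
For $f\in\cP$, write $f\Omega=q\,\nu$ and put
$$
\cH(f):=\int(q\log q-q+1)\,\nu\ \geq\ \int(\sqrt q-1)^2\nu.
$$

\begin{lem}\label{low}
Uniformly for all $f\in\cP$ with $|u_f|\leq1/\Lambda$,
$$
\cF(f)\geq m_0+\frac12\cH(f)+\int u_f^2\,\nu+o(1).
$$
\end{lem}

\begin{proof}
Write $u=u_f$. By \eqref{uf}, $\sigma_u^2=(f+O(t))\Omega$.
The integral of a product of any two of the forms $\alpha,\sigma,\sigma_u$ is cohomological, hence $O(1)$.
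We use this to bound the error terms below.

The function $v:=(1-\tau)u$ is a $\hat\sigma$-potential,
because $\hat\sigma_v=(1-\tau)\sigma_u+(\tau\sigma-t\theta)$.
Expanding the definition of the energy gives
$$
\cE_{\hat\sigma}(v)=\cE_\sigma(v)-t\int v\,\theta\wedge(\sigma+\sigma_v)+t^2\int v\,\theta^2.
$$
By \eqref{conc},
$\cE_\sigma(v)\geq\cE_\sigma(u)-\tau\int u\,\sigma_v^2=\cE_\sigma(u)-\tau\int uf\Omega+O(\tau^2)$.
We use $v$ as a competitor for $\cA(f)$.
As $\tau^2=o(t)$ and $(1-c^{-1})/t\to\kappa$, we obtain
\begin{equation}\label{first}
\begin{split}
\cF(f)\geq{}&\int(f\log f-f)\Omega+\kappa\,\cE_\sigma(u)-\int u\,\theta\wedge(\sigma+\sigma_u)\\
&+\frac1\Lambda\int(e^{\Lambda u}-1)(S'-\kappa)\nu+o(1).
\end{split}
\end{equation}

Put
$$
I:=\int du\wedge d^cu\wedge(\sigma+\sigma_u)=\int u\,(\sigma^2-\sigma_u^2)=\int u\,(1-q)\nu+o(1).
$$
By \eqref{conc}, $0\leq\int u\sigma^2-\cE_\sigma(u)\leq I$.
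So $\kappa\,\cE_\sigma(u)\geq\kappa\int u\,\nu-|\kappa|I+o(1)$.

Next, $\int T\wedge(\sigma+\sigma_u)=2\eps\int T\wedge\alpha=o(1)$.
Hence \eqref{PL} and integration by parts give
\begin{align*}
\int u\,\theta\wedge(\sigma+\sigma_u)
&=\int\psi\,(\sigma_u^2-\sigma^2)+2\int u\,\rho\wedge\sigma-\int du\wedge d^cu\wedge\rho+o(1)\\
&\leq\int\psi\,(f\Omega-\nu)+\int uS'\nu+A\int du\wedge d^cu\wedge\omega'+o(1).
\end{align*}
In the second line we used \eqref{A}, which also shows that
the total variation of $\rho\wedge(\sigma-\omega')$ tends to zero. Moreover,
$$
\int du\wedge d^cu\wedge\omega'=\int du\wedge d^cu\wedge\omega_j+\int\varphi_j\,(\sigma_u-\sigma)^2\leq I+o(1).
$$
Substituting these estimates in \eqref{first}, we find
$$
\cF(f)\geq m_0+\cH(f)-BI+\frac1\Lambda\int(e^{\Lambda u}-1-\Lambda u)(S'-\kappa)\nu+o(1).
$$
For $|x|\leq1$ we have $x^2/3\leq e^x-1-x\leq x^2$.
By \eqref{Lambda}, the last integral term is thus at least $(2B^2+1)\int u^2\nu$.
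Young's inequality
$x(q-1)\leq(q\log q-q+1)+(e^x-1-x)$, with $x=-2Bu$, gives
$BI\leq\frac12\cH(f)+2B^2\int u^2\nu+o(1)$. The lemma follows.
\end{proof}

\noindent
\underline{Step 4. The iteration.}
Let
$$
\cQ:=\{f\in\cP\ |\ \cF(f)\leq\cF(f_0),\ |u_f|\leq1/\Lambda\}.
$$
By \eqref{init} and Lemma~\ref{low}, both $\cH(f)$ and $\int u_f^2\nu$ tend to zero, uniformly on $\cQ$.
Together with Lemma~\ref{stab}, this gives
\begin{equation}\label{small}
\sup_{f\in\cQ}\big(\|f-e^\psi\|_{L^1}+\|u_f\|_{C^0}\big)\to0.
\end{equation}
In particular, $|u_f|\leq1/(2\Lambda)$ on $\cQ$ for large $j$.
By Lemma~\ref{desc} and continuity, the segment from $f\in\cQ$ to $f^+$ cannot leave $\cQ$.

For the rest of this step we fix such a $j$, and constants may depend on it.
Define $f_{k+1}:=f_k^+\in\cQ$ and $u_k:=u_{f_k}$,
and let $v_{k+1}$ be the potential $v^+$ in \eqref{plus} for $f=f_k$.
As $\cF$ is bounded below on $\cQ$, Lemma~\ref{desc} gives $\|f_{k+1}-f_k\|_{L^2}\to0$ as $k\to\infty$.

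We claim that $\|u_f-u_g\|_{C^0}\leq C\delta$ for $f,g\in\cQ$,
if $\delta:=\|f-g\|_{L^2}^{1/2}>0$ is small.
Take a smooth $h\geq|f-g|$ with $\|h\|_{L^2}\leq2\delta^2$,
and solve $\sigma_w^2=\lambda(1+\delta^{-2}h)\Omega$ with $\sup w=0$.
The constant $\lambda$ is bounded above and away from zero, and $w$ is bounded by Theorem~\ref{MA}(2).
Put $s:=\delta\sqrt{c/\lambda}$.
At a maximum point of $(1-s)u_g+sw-u_f$ we have $\sigma_{u_f}\geq(1-s)\sigma_{u_g}+s\sigma_w$, and so
$$
\sigma_{u_f}^2\geq(1-2s)\sigma_{u_g}^2+ch\,\Omega.
$$
By \eqref{uf}, $e^{\Lambda u_f}\geq e^{\Lambda u_g}-Cs$ at that point.
Thus $u_g-u_f\leq Cs$ there, and hence everywhere, with a larger $C$. The claim follows by symmetry.

Consequently $\|u_k-u_{k-1}\|_{C^0}\to0$.
The maximum principle for \eqref{plus} gives $\|v_{k+1}-v_k\|_{C^0}\leq\|u_k-u_{k-1}\|_{C^0}$,
so $\|f_{k+1}-f_k\|_{C^0}\to0$ as well.
Choose $k$ so large that $|f_{k+1}-f_k|\,\Omega<te^{-1}\xi$, and put
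$$
u:=u_k,\qquad f:=f_{k+1},\qquad\omega:=\hat\sigma_{v_{k+1}},\qquad H:=(v_{k+1}-u_k)/t.
$$
By \eqref{uf} and \eqref{plus},
\begin{equation}\label{sol}
\omega^2=f\Omega=\gamma(H)\Omega,\qquad\sigma_u=\omega+t(\theta-dd^cH),\qquad
0<\sigma_u^2-c\,\omega^2\leq4t\xi.
\end{equation}

\medskip\noindent
\underline{Step 5. Removing the truncation.}
Now let $j\to\infty$ again. We show that $H<\log3$ for large $j$.
By \eqref{sol} and \eqref{xi}, there is a constant $C_1>0$, independent of $j$, with
\begin{equation}\label{C1}
(1+(A+1)t)^2\sigma_u^2\leq\omega^2+2C_1t\,\Omega.
\end{equation}
Let $\chi\geq0$ be a smooth function with $\chi=0$ on $(0,3/2]$ and $\chi=1$ on $[2,4)$.
Solve
$$
\sigma_w^2=\lambda\big(\sigma^2+2C_1^2\chi(f)\Omega\big),
$$
where $\lambda$ is the normalizing constant.
Since $e^\psi\leq1$, \eqref{small} shows that $\chi(f)\to0$ in $L^1$.
So $\lambda\to1$, and $\osc w\to0$ by Lemma~\ref{stab}.

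At a maximum point of $H-(A+1)u+w$, the second identity in \eqref{sol} gives
$$
\omega+t(\theta+A\sigma)+t\sigma_w\leq(1+(A+1)t)\,\sigma_u.
$$
We drop the term $t(\theta+A\sigma)\geq0$ and take squares.
By \eqref{C1} and \eqref{AG}, we get $f\cdot\sigma_w^2/\Omega\leq C_1^2$ at this point.
This is impossible where $f\geq2$, so $H<\log2$ there. Consequently
$$
\sup H\leq\log2+(A+1)\osc u+\osc w<\log3
$$
for large $j$.

Thus $\omega^2=e^H\Omega$, and $\Ric(\omega)=\theta-dd^cH$.
So \eqref{sol} says that $\sigma_u=\omega+t\Ric(\omega)$ and that \eqref{goal} holds.
Hence $S(\omega)>\kappa$.
Finally, $\int\omega^2=\int\hat\sigma^2\to\int\nu$.
This completes the proof of Theorem~\ref{lift}. \qed

\begin{proof}[Proof of Theorem~A(1) and of the estimate from below in (2)]
Apply Proposition~\ref{end} to the end product of the minimal model program,
and then Theorem~\ref{lift} to each contraction, in reverse order.
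If $\Kod(X)=-\infty$, we take $\kappa=0$ and obtain (1).
If $\Kod(X)\geq0$, we take $\kappa=-2$.
We obtain K\"ahler metrics on $X$ with $R>-4$ and volume arbitrarily close to $2\pi^2\vol(K_X)$.
Proposition~\ref{yam} gives $Y^{orb}(X)\geq-4\sqrt2\,\pi\sqrt{\vol(K_X)}$.
\end{proof}

\section{\bf The estimate from above}

In this section we assume that $\Kod(X)\geq0$.
Let $P$ be the pull-back of $K_{X_{min}}$ to $X$. It is semi-ample, and $P^2=\vol(K_X)$.

An {\it orbifold divisor} on $X$ is a $\mathbb Q$-divisor $D$ on $|X|$
whose coefficient along each curve $C$ lies in $\frac1{m_C}\mathbb Z$.
It defines an orbifold line bundle, whose sheaf of holomorphic sections is
$\cO_X(D):=\cO_{|X|}(\lfloor D\rfloor)$.

We need the local vanishing theorem for normal surfaces \cite{Sa}.
If $\pi:V\to V'$ is a proper bimeromorphic morphism of normal surfaces,
and $M$ is a $\mathbb Q$-divisor with non-negative degree on each contracted curve, then
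\begin{equation}\label{van}
R^1\pi_*\cO_V(K_V+\lceil M\rceil)=0.
\end{equation}
(No condition on the fractional part of $M$ is needed.
Indeed, on a log resolution $\phi:\tilde V\to V$ the relative Kawamata--Viehweg theorem applies to
$K_{\tilde V}+\lceil\phi^*M\rceil$, whose direct image is a subsheaf of $\cO_V(K_V+\lceil M\rceil)$
with zero-dimensional quotient.)

\begin{prop}\label{div}
For every $h\in H^2(X;\mathbb R)$ there is an effective orbifold divisor $D$, possibly zero,
which is contracted by $X\to X_{min}$ and satisfies the following.

{\rm (a)} The natural maps $H^i(X,\cO_X)\to H^i(X,\cO_X(D))$ are isomorphisms for all $i$.

{\rm (b)} $(K_X-2D)\cdot h\geq P\cdot h$.
\end{prop}

\begin{proof}
We use induction on the number of contractions, taking $D=0$ if $X=X_{min}$.
Let $\pi:X\to X'$ be the first contraction, with $E$ and $a$ as in \eqref{disc}, and put $m:=m_E$.
Define $h'\in H^2(X';\mathbb R)$ by $x\cdot h'=\pi^*x\cdot h$,
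and let $D'$ be the divisor given by the induction hypothesis for $h'$.
Put $D:=\pi^*D'+bE$, where
$$
b\in(-1/m,\,0]\ \ \text{if }E\cdot h\geq0,\qquad b\in[a,\,a+1/m)\ \ \text{if }E\cdot h<0,
$$
and $b$ is chosen so that the coefficient of $E$ in $D$ lies in $\frac1m\mathbb Z$. Then
$$
K_X-2D=\pi^*(K_{X'}-2D')+(a-2b)E,
$$
and $(a-2b)E\cdot h\geq0$. This gives (b).

Let $\phi$ be a local meromorphic function on $|X'|$ with ${\rm div}\,\phi+D'\geq0$.
The coefficient of $E$ in ${\rm div}(\pi^*\phi)+D$ lies in $\frac1m\mathbb Z$ and is at least $b>-1/m$.
So it is non-negative.
This shows that $\pi_*\cO_X(D)=\cO_{X'}(D')$ and, taking $\phi=1$, that $D$ is effective.

Put $\delta:=\max\{b-a,0\}<1/m$ and, near $E$,
$$
M:=D-K_{|X|}-\Delta-\delta E.
$$
Then $M\cdot E=(b-a-\delta)E^2\geq0$.
If $d\in\frac1n\mathbb Z$ and $0\leq e<1/n$, then $\lceil d-(1-1/n)-e\rceil=\lfloor d\rfloor$.
Hence $K_{|X|}+\lceil M\rceil=\lfloor D\rfloor$, and \eqref{van} gives $R^1\pi_*\cO_X(D)=0$.
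Thus $H^i(X,\cO_X(D))\cong H^i(X',\cO_{X'}(D'))$.
The same argument with $D'=0$ and $b=0$ gives $H^i(X,\cO_X)\cong H^i(X',\cO_{X'})$.
These isomorphisms commute with the natural maps, which proves (a).
\end{proof}

For an orbifold metric $g$ on $X$ and $x\in H^2(X;\mathbb R)$,
let $x^+$ denote the self-dual harmonic part of $x$.
If $b_+(X)=1$, let $\phi_g$ be the self-dual harmonic form of unit $L^2$-norm
which has positive pairing with the K\"ahler classes.

\begin{prop}\label{SW}
Let $D$ be as in Proposition~\ref{div}, and put $x:=K_X-2D$.
Let $g$ be an orbifold metric on $X$. If $b_+(X)=1$, assume that $x\cdot[\phi_g]\geq0$.
Then $R_g$ is not everywhere positive, and
$$
\int_X(R_g^-)^2\,d\mu_g\geq32\pi^2(x^+)^2.
$$
\end{prop}

\begin{proof}
Twist the canonical spin$^c$ structure of $X$ by the line bundle $L$ of $D$.
Its determinant has Chern class $-x$.
For a real self-dual form $\eta$, consider the Seiberg--Witten equations
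$$
D_A\Phi=0,\qquad F_A^++\sqrt{-1}\,\eta=q(\Phi),\qquad\text{where }|q(\Phi)|^2=|\Phi|^4/8.
$$
Compactness and transversality hold on orbifolds as on manifolds
(see \cite{Ba}, \cite[Section~3]{Ch}, \cite{Le-3}).
When the expected dimension is zero, the number of solutions modulo $2$
is therefore independent of the generic pair $(g,\eta)$ if $b_+>1$.
If $b_+=1$, it depends only on the sign of $2\pi x\cdot[\phi_g]+\int\eta\wedge\phi_g$.

We compute this number for a K\"ahler form $\omega$ and $\eta=r\omega$ with $r\gg0$.
For this pair the sign above is positive.
We use the description of the moduli space in \cite[Section~2]{FM}.
It rests on the K\"ahler identities, Hodge theory and the Kazdan--Warner equation,
so it holds on orbifolds; the perturbation only changes a constant in that equation.
Gauge classes of solutions correspond to the effective orbifold divisors
whose line bundle is smoothly isomorphic to $L$.
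By \cite[Theorem~2.1]{FM}, the tangent and obstruction spaces at $D$ are built by extensions
from the kernels and cokernels of the maps $H^i(\cO_X)\to H^i(\cO_X(D))$.
By (a) both spaces vanish. So $D$ is a regular point, and the expected dimension is zero.

There is no other point.
Suppose that $\tilde D$ is effective and has the same real class as $D$.
Write $\tilde D-D=D_1-D_2$, with $D_1,D_2$ effective and without common components.
Then $D_2^2=D_1\cdot D_2\geq0$.
As $D_2\leq D$ is contracted by $X\to X_{min}$, this forces $D_2=0$.
Then $D_1\cdot[\omega]=0$, so $D_1=0$.

The count is thus $1$.
Hence, for the given metric $g$, there are arbitrarily small $\eta$
for which a solution with $\Phi\not\equiv0$ exists.
(If $b_+=1$, take a small positive multiple of $\phi_g$.)
We conclude as in \cite{Le-1}. The Weitzenb\"ock formula gives
$$
\int\big(4|\nabla_A\Phi|^2+R_g|\Phi|^2+|\Phi|^4\big)d\mu_g\leq C\int|\eta|\,|\Phi|^2d\mu_g.
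$$
This excludes $R_g>0$, and it shows that $\|\Phi\|_{L^4}^2\leq\|R_g^-\|_{L^2}+C\|\eta\|_{L^2}$.
On the other hand,
$$
2\pi\sqrt{(x^+)^2}\leq\|F_A^+\|_{L^2}\leq8^{-1/2}\|\Phi\|_{L^4}^2+\|\eta\|_{L^2}.
$$
Letting $\eta\to0$, we obtain the inequality.
\end{proof}

\begin{proof}[Proof of the estimate from above in Theorem~A(2)]
Let $g$ be any orbifold metric on $X$.
Apply Proposition~\ref{div} with $h=P^+$ if $b_+>1$, and with $h=[\phi_g]$ if $b_+=1$.
Put $x=K_X-2D$.
In the second case $P\cdot h\geq0$, because $P^2\geq0$ and $P$ pairs non-negatively with K\"ahler classes.
So $x\cdot h\geq0$, and $P^+$ is a non-negative multiple of $h$.

In both cases Proposition~\ref{SW} applies, and $x^+\cdot P^+\geq(P^+)^2$.
The Cauchy--Schwarz inequality gives $(x^+)^2\geq(P^+)^2\geq P^2$.
Hence no orbifold metric on $X$ has positive scalar curvature, and every one satisfies
$$
\int_X(R_g^-)^2\,d\mu_g\geq32\pi^2\vol(K_X).
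$$
By Proposition~\ref{yam}, $Y^{orb}(X)\leq-4\sqrt2\,\pi\sqrt{\vol(K_X)}$.
\end{proof}

\section{\bf Exact computations}

\begin{proof}[Proof of Theorem~B]
The smooth surface $N$ lies in Fujiki's class $\mathcal C$, so it is K\"ahler.
As $Y(N)\leq0$, we have $\Kod(N)\geq0$.
Since $H^0(N,kK_N)\subset H^0(X,kK_X)$, it follows that $\Kod(X)\geq0$ and $\vol(K_X)\geq\vol(K_N)$.
Theorem~A now gives the inequality and the formula.
If $\Kod(X)\leq1$, both volumes vanish.

Suppose that $\Kod(X)=2$.
Let $Z\to X_{can}$ be the minimal resolution of the canonical model,
and let $P$ be the pull-back of $K_{X_{can}}$ to $Z$.
Then $P=K_Z+D_1$ with $D_1\geq0$, and $D_1=0$ exactly when $X_{can}$ has at worst A-D-E singularities.
Let $K_Z=Q+D_2$ be the Zariski decomposition, with $Q$ nef and $D_2\geq0$.
Then $\vol(K_X)=P^2$ and $\vol(K_N)=\vol(K_Z)=Q^2$.

If $D_1=0$, then $K_Z$ is nef and $P=Q$.
Conversely, assume that $P^2=Q^2$.
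The numbers $P\cdot(D_1+D_2)$ and $Q\cdot(D_1+D_2)$ are non-negative and have sum $P^2-Q^2$, so both vanish.
Thus $D_1+D_2=P-Q$ has square zero and is orthogonal to $P$.
By the Hodge index theorem it is numerically trivial, and hence $D_1=0$.
\end{proof}

We end with three applications of Theorem~A.

\medskip\noindent
\underline{\bf 1.}\quad
For $n\geq3$, let $N_n$ be a simply connected minimal elliptic surface
with $\chi(\cO)=n$, fibre $F$ and a section $\Sigma$.
Then $K_{N_n}=(n-2)F$, $\Sigma^2=-n$ and $Y(N_n)=0$.
Contracting $\Sigma$, we obtain a K\"ahler orbifold $X_n$ with one singular point.
The manifold $N_n$ is the generalized connected sum of $X_n$
and the one-point compactification of $\cO(-n)$.
The latter is diffeomorphic to the weighted projective plane $\mathbb P(1,1,n)$,
whose invariant is positive. So the hypotheses of \eqref{Aku} hold.

\begin{prop}\label{ell}
$Y^{orb}(X_n)=-4\sqrt2\,\pi\,(n-2)/\sqrt n$.
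In particular, the inequality \eqref{Aku} is strict for $X_n$, and its defect tends to infinity with $n$.
\end{prop}

\begin{proof}
The pull-back of $K_{X_n}$ is $\frac{n-2}n(nF+\Sigma)$. It is nef, with square $(n-2)^2/n$.
\end{proof}

\noindent
\underline{\bf 2.}\quad
Let $C_1,\dots,C_\ell\subset\mathbb CP^2$ be smooth curves of degrees $d_i$ whose union has normal crossings.
Let $X$ be the orbifold with cone angle $2\pi/m_i$ along $C_i$.
Its canonical class has degree $d:=\sum_i(1-1/m_i)d_i-3$.
Hence $Y^{orb}(X)>0$ if $d<0$, and
$$
Y^{orb}(X)=-4\sqrt2\,\pi\,d\qquad\text{if }d\geq0.
$$

\noindent
\underline{\bf 3.}\quad
Alexeev \cite{Al} proved that the numbers $(K+\Delta)^2$,
for log canonical surface pairs with $K+\Delta$ ample and coefficients of the form $1-1/m$,
satisfy the descending chain condition.
Applying this to canonical models, we see that there is no infinite strictly increasing sequence
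of negative Yamabe invariants of K\"ahler orbifold surfaces.
In particular, there is a universal constant $\delta_0>0$, independent of the structure groups,
such that no K\"ahler orbifold surface has $-\delta_0<Y^{orb}(X)<0$.

\end{document}
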